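# A short proof of Sobolev continuity for pseudodifferential operators on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahouri, Fermanian-Kammerer and Gallagher proved that their pseudodifferential operators on the Heisenberg group, whose symbols are $C^\rho$ in the space variable, act continuously on Sobolev spaces. We give a short elementary proof. It uses one kernel bound, the Leibniz rule, a division identity, mollification, and Young's inequality on $\mathbb Z^2$. It shows that an operator of order $\mu$ maps $H^{s+\mu}$ to $H^s$ for $|s|<\rho$, for every noninteger $\rho>0$. The original theorem required $\rho>4d+2$ when $s\le 0$.

## 1. Introduction

### Setting

Write points of the Heisenberg group $\mathbb H^d=\mathbb R^{2d}\times\mathbb R$ as $(z,t)$ with $z=(x,y)$. Put $n=2d+1$ and $Bz=(2y,-2x)$. The group law and the horizontal left-invariant vector fields are
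$$(z,t)(z',t')=(z+z',\,t+t'+Bz\cdot z'),\qquad X_\nu=\partial_{z_\nu}+(Bz)_\nu\,\partial_t\quad(1\le\nu\le 2d).$$
Lebesgue measure is invariant under left and right translations. We write $X^\alpha$ for a product of $|\alpha|$ of these fields, and $|(z,t)|=(|z|^4+t^2)^{1/4}$.

For $\rho\ge0$ with fractional part $\gamma$, the space $C^\rho$ consists of the functions $b$ such that $X^\alpha b$ is bounded and continuous for $|\alpha|\le\rho$ and, if $\gamma>0$, satisfies $|X^\alpha b(wv)-X^\alpha b(w)|\le C|v|^\gamma$. It carries its natural norm.

Let $\mathcal L=-\sum X_\nu^2$. The Sobolev space $H^s$ has norm $\|f\|_s=\|(1+\mathcal L)^{s/2}f\|_{L^2}$. We use two classical facts about it [Fo1], [FR2, Ch. 4]: the Schwartz class $\mathcal S$ is dense in $H^s$, and
$$\|X_\nu f\|_s\lesssim\|f\|_{s+1}\qquad(s\in\mathbb R).\tag{1}$$
For integers $s\ge0$, (1) comes from the equivalence of the two usual definitions of $H^s$. The other cases follow by duality and interpolation. Since $\|f\|_{s+1}=\|(1+\mathcal L)f\|_{s-1}$, (1) also gives
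$$\|f\|_{s+1}\lesssim\|f\|_s+\sum_\nu\|X_\nu f\|_s.\tag{2}$$

Let $\theta=(\zeta,\lambda)$ be the Euclidean frequency variable dual to $(z,t)$, and put
$$\langle\lambda\rangle=(1+\lambda^2)^{1/2},\qquad \Lambda=(1+|\zeta|^4+\lambda^2)^{1/4}.$$
The class $S^\mu_\rho$ consists of the smooth maps $\theta\mapsto p(\cdot,\theta)\in C^\rho$ such that, for every $M$,
$$\|p\|_{(M)}=\max_{|\beta|+k\le M}\ \sup_\theta\ \Lambda^{|\beta|-\mu}\langle\lambda\rangle^{k}\,\|\partial_\zeta^\beta\partial_\lambda^kp(\cdot,\theta)\|_{C^\rho}<\infty .$$
For $f\in\mathcal S$ put $f_w(v)=f(wv)$ and
$$T_pf(w)=(2\pi)^{-n}\int p(w,\theta)\,\widehat{f_w}(\theta)\,d\theta,\tag{3}$$
where $\widehat g(\theta)=\int e^{-iv\cdot\theta}g(v)\,dv$ is the Euclidean Fourier transform.

**Theorem 1.** *Let $\mu\in\mathbb R$, let $\rho>0$ be a noninteger, and let $|s|<\rho$. There are $C$ and $M$ such that*
$$\|T_pf\|_s\le C\,\|p\|_{(M)}\,\|f\|_{s+\mu}\qquad(p\in S^\mu_\rho,\ f\in\mathcal S).$$

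Bahouri, Fermanian-Kammerer and Gallagher [BFG] use the group Fourier transform to define a symbol class $S_{\mathbb H^d}(\mu)$, depending on $\rho$, and operators $\mathrm{Op}(a)$. In §5 we recall their definitions and check, by a change of variables, that each $\mathrm{Op}(a)$ is a $T_p$ with $p\in S^\mu_\rho$. This gives the following.

**Theorem 2.** *For every noninteger $\rho>0$ and every $a\in S_{\mathbb H^d}(\mu)$, the operator $\mathrm{Op}(a)$ is bounded from $H^s$ to $H^{s-\mu}$ whenever $|s-\mu|<\rho$. Its norm is controlled by finitely many of the constants in the definition of the class.*

### Previous results

Theorem 2 is the main continuity theorem of [BFG] (Theorem 5 there) when $\rho>2(2d+1)$. For smaller $\rho$, that theorem covers $0<s-\mu<\rho$. Its proof adapts the method of reduced symbols of Coifman and Meyer [CM]. It uses:

- Weyl–Hörmander calculus for $\lambda$-dependent metrics;
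- Mehler's formula and oscillatory integral estimates;
- Laguerre expansions and spectral localization of products;
- for $s-\mu\le0$, the theorem that adjoints are again pseudodifferential operators.

I know of no other proof for this class.

There are related results for other classes. Głowacki [G] proves composition and $L^2$ theorems for convolution operators with flag multipliers, which correspond to symbols independent of $w$. Fischer and Ruzhansky [FR1, FR2] prove Sobolev continuity for smooth symbols for which $\partial_\lambda$ gains a positive power of $\Lambda$. A nonzero symbol $\phi(\lambda)\in C_c^\infty$ belongs to $S^0_\rho$ but has no such gain. Their $L^2$ theorem [FR2, Prop. 5.7.14] needs no gain, but it needs a number of derivatives in $w$ that grows with the dimension; see also [CDR]. These results do not cover symbols of small Hölder regularity.

### What is new

The proof in §§2–4 uses none of the tools in the list above, no reduced symbols, and no boundedness theorem for pseudodifferential or singular integral operators. It treats all $\mu$ and both signs of $s$ together, which removes the restriction $\rho>2(2d+1)$.

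The key step is the division identity of Lemma 5. It lets us compare Euclidean cutoffs of the symbol with the sharp spectral projections of $\mathcal L$, without computing the symbol or kernel of any function of $\mathcal L$.

Several ingredients are familiar. The two-parameter dyadic decomposition is the usual one for flag multipliers [NRS], and a decomposition in $\lambda$ already appears in [BFG]. Mollifying a rough symbol and summing an almost diagonal matrix are standard in the Euclidean theory [S, T2]. Formulas like (3) appear in [T1, BFG, FR1].

One point in the statement of [BFG, Theorem 5] needs correcting. The norm bound displayed there omits the constants which, in the definition of the class, measure smoothness at $\lambda=0$. Remark 7 shows that they cannot be omitted.

An appendix, not used for Theorems 1 and 2, gives a short proof that the operators with smooth symbols preserve $\mathcal S$ and form a $*$-algebra.

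## 2. Blocks

For integers $j,r\ge0$, a *$(j,r)$-block* is a symbol $q$ supported in
$$2^{j-1}\le\Lambda\le2^{j+1},\qquad 2^{r-1}\le\langle\lambda\rangle\le2^{r+1}.$$
We measure its size by
$$[q]_\rho=\max_{|\beta|+k\le M}\ \sup_\theta\ \|(2^j\partial_\zeta)^\beta(2^r\partial_\lambda)^kq(\cdot,\theta)\|_{C^\rho}.$$
We suppress $M$. Each inequality below holds with some finite $M$ on the right, given the $M$ on the left if there is one. Neither $M$ nor the implied constants depend on $q$ or on any dyadic index. An operator norm without a subscript is the norm on $L^2$.

On the support of a block, $|\zeta|\lesssim2^j$ and $|\lambda|\lesssim2^r\lesssim4^j$. Also $|\partial_\zeta^\beta\partial_\lambda^k\Lambda^e|\lesssim\Lambda^{e-|\beta|-2k}$ for real $e$. Hence
$$[\zeta^\beta\lambda^k\Lambda^eq]_\rho\lesssim2^{j(|\beta|+2k+e)}[q]_\rho,\qquad[\partial_{\zeta_\nu}q]_\rho\lesssim2^{-j}[q]_\rho.\tag{4}$$

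**Lemma 3 (size).** *For every block, $\|T_q\|\lesssim[q]_0$.*

*Proof.* By Fubini's theorem,
$$T_qf(w)=\int K(w,v)f(wv)\,dv,\qquad K(w,v)=(2\pi)^{-n}\int e^{-iv\cdot\theta}q(w,\theta)\,d\theta.\tag{5}$$
In the variables $(2^{-j}\zeta,2^{-r}\lambda)$, the block is supported in a fixed ball and has derivatives $O([q]_0)$. Integration by parts gives, for $v=(z,t)$,
$$\sup_w|K(w,v)|\lesssim[q]_0\,2^{2dj+r}\,(1+2^j|z|+2^r|t|)^{-n-1}.$$
The right side has integral $O([q]_0)$. Right translations are isometries of $L^2$, so Minkowski's inequality finishes the proof. ∎

Define operators on symbols by
$$D_\nu^\pm=i\zeta_\nu\pm\lambda(B\nabla_\zeta)_\nu .$$
They map $(j,r)$-blocks to $(j,r)$-blocks. By (4) and a direct computation,
$$[D^\pm_\nu q]_\rho\lesssim2^j[q]_\rho,\qquad D_1^\pm D_{d+1}^\pm-D_{d+1}^\pm D_1^\pm=\pm4i\lambda.\tag{6}$$

**Lemma 4 (Leibniz rule).** *For any symbol $q$ we have, on $\mathcal S$,*
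$$T_qX_\nu=T_{D_\nu^+q},\qquad X_\nu T_q=T_{X_\nu q+D_\nu^-q}.$$
*The second identity assumes $\rho\ge1$, and in it $X_\nu q$ is the derivative in $w$.*

*Proof.* Let $v=(z,t)$. The group law gives
$$(X_\nu f)_w=\big(\partial_{z_\nu}+(Bz)_\nu\partial_t\big)f_w,\qquad X_\nu^{(w)}f_w=\big(\partial_{z_\nu}-(Bz)_\nu\partial_t\big)f_w,$$
where $X_\nu^{(w)}$ differentiates in $w$. The Fourier transforms of the right sides are $(i\zeta_\nu\mp\lambda(B\nabla_\zeta)_\nu)\widehat{f_w}$, respectively. Insert these in (3) and integrate by parts in $\zeta$. ∎

Thus a derivative costs a factor $2^j$. Conversely, we can extract a derivative and gain $2^{-j}$.

**Lemma 5 (division).** *For either choice of sign, every $(j,r)$-block can be written as*
$$q=q_0+\sum_{\nu=1}^{2d}D^\pm_\nu q_\nu,$$
*where $q_0,\dots,q_{2d}$ are $(j,r)$-blocks with $[q_\nu]_\rho\lesssim2^{-j}[q]_\rho$.*

*Proof.* Put $h_\nu=|\zeta|^2\zeta_\nu\Lambda^{-4}q$. Since $\Lambda^4=1+|\zeta|^4+\lambda^2$,
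$$q=\Lambda^{-4}q+\sum_\nu\zeta_\nu h_\nu+\lambda^2\Lambda^{-4}q=\Lambda^{-4}q-i\sum_\nu D_\nu^\pm h_\nu+\lambda g,$$
where $g=\lambda\Lambda^{-4}q\pm i\sum_\nu(B\nabla_\zeta)_\nu h_\nu$. By (4), $[h_\nu]_\rho\lesssim2^{-j}[q]_\rho$ and $[g]_\rho\lesssim4^{-j}[q]_\rho$. By (6),
$$\lambda g=\pm\frac1{4i}\Big(D_1^\pm\big(D^\pm_{d+1}g\big)-D^\pm_{d+1}\big(D^\pm_1g\big)\Big),$$
and the blocks $D^\pm_{d+1}g$ and $D^\pm_1g$ have size $O(2^{-j}[q]_\rho)$. ∎

## 3. Blocks are almost diagonal

For $l,m\ge0$, consider the orthogonal projections
$$E_l=\mathbf 1_{[2^l,2^{l+1})}\big((1+\mathcal L)^{1/2}\big),\qquad F_m=\mathbf 1_{[2^m,2^{m+1})}\big(\langle-i\partial_t\rangle\big).$$
Each family sums to the identity. The two families commute, because $\mathcal L$ commutes with translations in $t$.

**Proposition 6.** *Let $\rho>0$ have fractional part $\gamma>0$, let $0<\rho'<\rho$, and let $N\in\mathbb N$. Every $(j,r)$-block $q$ satisfies:*

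- *(a) $\|T_qE_k\|\lesssim2^{-N|j-k|}[q]_0$;*
- *(b) $\|E_lT_q\|\lesssim2^{-\rho'|l-j|}[q]_\rho$;*
- *(c) $T_qF_m=0$ unless $m\in\{r-1,r\}$;*
- *(d) $\|F_mT_q\|\lesssim2^{-\gamma|m-r|/2}[q]_\rho$.*

*Proof of (a).* Suppose first that $k\le j$. Applying Lemma 5 with the sign $+$ and Lemma 4, $N$ times, we get
$$T_q=\sum_{|\alpha|\le N}T_{q_\alpha}X^\alpha,\qquad[q_\alpha]_0\lesssim2^{-jN}[q]_0 .$$
By density this identity holds on $H^N$, which contains the range of $E_k$. By (1), $\|X^\alpha E_k\|\lesssim2^{kN}$. Now apply Lemma 3.

If $k>j$, Lemma 4 and (6) give $T_q(1+\mathcal L)^N=T_{\tilde q}$ on $H^{2N}$, with $[\tilde q]_0\lesssim4^{jN}[q]_0$. Therefore
$$\|T_qE_k\|=\|T_{\tilde q}(1+\mathcal L)^{-N}E_k\|\lesssim4^{(j-k)N}[q]_0 .$$

*Proof of (b).* For $s\in\mathbb R$ and $\tau\ge0$, let $P(s,\tau)$ be the statement
$$\|T_qf\|_s\lesssim2^{js}\,[q]_\tau\,\|f\|_0\quad\text{for all $j,r$, all $(j,r)$-blocks $q$ and all $f\in\mathcal S$.}$$
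It implies $\|E_lT_q\|\lesssim2^{(j-l)s}[q]_\tau$. So it suffices to prove $P(\pm\rho',\rho)$ for $\rho'<\rho$ arbitrarily close to $\rho$.

*Step 1: $P(s,\tau)$ implies both $P(s+1,\tau+1)$ and $P(s-1,\tau+1)$.* By Lemma 4 and (6), $X_\nu T_q=T_{\tilde q}$ with $[\tilde q]_\tau\lesssim2^j[q]_{\tau+1}$. With (2), this gives the first implication. Lemma 5 with the sign $-$ and Lemma 4 give
$$T_q=T_{q_0-\sum_\nu X_\nu q_\nu}+\sum_\nu X_\nu T_{q_\nu}.$$
Every block on the right has $[\,\cdot\,]_\tau\lesssim2^{-j}[q]_{\tau+1}$. With (1), this gives the second implication.

*Step 2: $P(s,\gamma)$ holds for $|s|<\gamma$.* Lemma 3 is $P(0,0)$. By Step 1, $P(\pm1,1)$ holds, so
$$\|E_lT_q\|\lesssim2^{-|l-j|}[q]_1.\tag{7}$$
Fix $\chi\in C_c^\infty(\mathbb H^d)$ with integral $1$. For $0<\delta\le1$ put $\chi_\delta(z,t)=\delta^{-2d-2}\chi(z/\delta,t/\delta^2)$ and
$$q_\delta(w,\theta)=\int q(u,\theta)\,\chi_\delta(u^{-1}w)\,du.$$
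This is again a $(j,r)$-block. Since $X_\nu\chi_\delta$ has integral zero,
$$X_\nu q_\delta(w,\theta)=\int\big(q(u,\theta)-q(w,\theta)\big)\,(X_\nu\chi_\delta)(u^{-1}w)\,du.$$
In both integrals $|u^{-1}w|\lesssim\delta$, and $\|X_\nu\chi_\delta\|_{L^1}\lesssim\delta^{-1}$. Hence
$$[q-q_\delta]_0\lesssim\delta^\gamma[q]_\gamma,\qquad[q_\delta]_1\lesssim\delta^{\gamma-1}[q]_\gamma .$$
Take $\delta=2^{-|l-j|}$. Apply Lemma 3 to $q-q_\delta$ and (7) to $q_\delta$. This gives $\|E_lT_q\|\lesssim2^{-\gamma|l-j|}[q]_\gamma$. Multiplying by $2^{ls}$ and summing over $l$ proves $P(s,\gamma)$.

Finally, start from $P(\pm\gamma',\gamma)$ with $0<\gamma'<\gamma$ and apply Step 1 a total of $\lfloor\rho\rfloor$ times. We obtain $P(\pm(\lfloor\rho\rfloor+\gamma'),\rho)$, as required.

*Proof of (c).* By Plancherel's theorem, (3) and (5) hold for blocks and all $f\in L^2$. Left translations commute with translations in $t$, so $(F_mf)_w=F_m(f_w)$. The Fourier transform of this function vanishes outside $2^m\le\langle\lambda\rangle<2^{m+1}$. Now (3) gives the claim.

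*Proof of (d).* By Lemma 3 we may assume $|m-r|\ge3$. Put $R=2^{|m-r|-3}$. Fix $\psi\in\mathcal S(\mathbb R)$ with integral $1$ and with $\widehat\psi$ supported in $[-1,1]$. Define the block
$$q'(z,t,\theta)=\int q(z,t-h/R,\theta)\,\psi(h)\,dh.$$
Since $|(0,h)|=|h|^{1/2}$, we have $[q-q']_0\lesssim R^{-\gamma/2}[q]_\rho$. By Lemma 3, it remains to show that $F_mT_{q'}f=0$ for $f\in L^2$.

By (c), we may assume that the $t$-frequencies of $f$ satisfy $2^{r-1}\le\langle\lambda\rangle\le2^{r+1}$. The same then holds for $w\mapsto f(wv)$, for every $v$. In formula (5) for $q'$, the bounded function $w\mapsto K(w,v)$ has $t$-frequencies in $[-R,R]$. The $t$-frequencies of the product, and hence those of $T_{q'}f$, therefore satisfy
$$2^{r-1}-R\le\langle\lambda\rangle\le2^{r+1}+R.$$
If $m\ge r+3$, the upper bound is less than $2^m$. If $m\le r-3$, the lower bound exceeds $2^{m+1}$. In both cases $F_mT_{q'}f=0$. ∎

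## 4. Proof of Theorem 1

Choose $\varphi\in C_c^\infty((1/2,2))$ with $\sum_{j\ge0}\varphi(2^{-j}u)=1$ for $u\ge1$. Then
$$p=\sum_{j,r\ge0}p_{jr},\qquad p_{jr}=p\,\varphi(2^{-j}\Lambda)\,\varphi(2^{-r}\langle\lambda\rangle).$$
Each $p_{jr}$ is a $(j,r)$-block. Normalize $\|p\|_{(M)}\le1$ with $M$ large enough. Then $[p_{jr}]_\rho\lesssim2^{j\mu}$.

Choose $\rho'<\rho$ and $0<\varepsilon<1/2$ with $(1-2\varepsilon)\rho'>|s|$. Then choose $N$ with $\varepsilon N>|s+\mu|$. Put $\Pi_{lm}=E_lF_m$.

Parts (a), (b) and (d) of Proposition 6 each bound the norm of $\Pi_{lm}T_{p_{jr}}\Pi_{km'}$. Take the geometric mean of these bounds with weights $\varepsilon$, $1-2\varepsilon$ and $\varepsilon$, and use (c):
$$\|\Pi_{lm}T_{p_{jr}}\Pi_{km'}\|\lesssim2^{j\mu}\;2^{-\varepsilon N|j-k|}\;2^{-(1-2\varepsilon)\rho'|l-j|}\;2^{-\varepsilon\gamma|m-r|/2}\;\mathbf 1_{|r-m'|\le1}.$$
We have $ls-k(s+\mu)+j\mu=(l-j)s+(j-k)(s+\mu)$. It follows that
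$$2^{ls-k(s+\mu)}\,\|\Pi_{lm}T_{p_{jr}}\Pi_{km'}\|\lesssim c(l-j,m-r)\;c(j-k,r-m'),\tag{8}$$
where $c(i_1,i_2)=2^{-\varepsilon'(|i_1|+|i_2|)}$ for some $\varepsilon'>0$. In particular $c\in\ell^1(\mathbb Z^2)$.

Let $f\in\mathcal S$ and $b(k,m')=2^{k(s+\mu)}\|\Pi_{km'}f\|_0$, extended by zero to $\mathbb Z^2$. By the spectral theorem, $\|b\|_{\ell^2}\simeq\|f\|_{s+\mu}$. If $g$ is any finite partial sum of $\sum T_{p_{jr}}f$, then (8) gives
$$2^{ls}\|\Pi_{lm}g\|_0\lesssim(c*c*b)(l,m).$$
By Young's inequality,
$$\|g\|_s\lesssim\|c\|_{\ell^1}^2\|b\|_{\ell^2}\lesssim\|f\|_{s+\mu}.$$
The Schwartz seminorms of $f_w$ grow polynomially in $w$. So, by dominated convergence in (3), the partial sums converge to $T_pf$ in $\mathcal S'$. Closed balls of $H^s$ are weakly compact, so the bound passes to the limit. ∎

## 5. Proof of Theorem 2

We first recall the definitions of [BFG, §1.4]. Let $\Theta=(\xi,\eta)\in\mathbb R^{2d}$. For a smooth function $a(w,\lambda,\Theta)$, defined for $\lambda\ne0$, put
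$$\sigma(a)(w,\lambda,\xi,\eta)=a\Big(w,\lambda,\frac{\operatorname{sgn}(\lambda)\,\xi}{\sqrt{|\lambda|}},\frac{\eta}{\sqrt{|\lambda|}}\Big).$$
Then $a\in S_{\mathbb H^d}(\mu)$ means that $\sigma(a)$ extends smoothly across $\lambda=0$ and that, for every $M$ and all $|\beta|+k\le M$,
$$\|(\lambda\partial_\lambda)^k\partial_\Theta^\beta a\|_{C^\rho}\le A_M\,|\lambda|^{|\beta|/2}\big(1+|\lambda|(1+|\Theta|^2)\big)^{(\mu-|\beta|)/2}\qquad(\lambda\neq0),\tag{9}$$
$$\|\partial_\lambda^k\partial_\Theta^\beta\sigma(a)\|_{C^\rho}\le A_M'\,(1+|\lambda|+|\Theta|^2)^{(\mu-|\beta|)/2}\qquad(|\lambda|\le1).\tag{10}$$
The associated operator is
$$\mathrm{Op}(a)f(w)=\frac{2^{d-1}}{\pi^{d+1}}\int\operatorname{tr}\Big(\pi_\lambda(w^{-1})\,\pi_\lambda(f)\,\mathrm{op}^W\big(a(w,\lambda,\cdot)\big)\Big)\,|\lambda|^d\,d\lambda.\tag{11}$$
Here $\mathrm{op}^W$ is the Weyl quantization on $\mathbb R^d$, $\pi_\lambda(f)=\int f(v)\pi_\lambda(v)\,dv$, and
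$$\pi_\lambda(x,y,t)h(\xi)=e^{i\lambda(t-2x\cdot y+2y\cdot\xi/\sqrt{|\lambda|})}\,h\big(\xi-2\sqrt{|\lambda|}\,x\big)$$
is the Schrödinger representation. In [BFG] the same trace is written in the unitarily equivalent Bargmann model.

For $\zeta=(\zeta_x,\zeta_y)\in\mathbb R^d\times\mathbb R^d$, define
$$p(w,\zeta,\lambda)=\sigma(a)\big(w,-\lambda,-\zeta_y/2,\ \zeta_x/2\big).$$

**The symbol $p$ belongs to $S^\mu_\rho$.** The chain rule gives
$$\lambda\partial_\lambda\sigma(a)=\sigma(\lambda\partial_\lambda a)-\tfrac12\,\Theta\cdot\nabla_\Theta\sigma(a).$$
Hence (9) implies
$$\|\lambda^k\partial_\lambda^k\partial_\Theta^\beta\sigma(a)\|_{C^\rho}\lesssim A_M\,(1+|\lambda|+|\Theta|^2)^{(\mu-|\beta|)/2}.$$
Use this for $|\lambda|\ge1$ and (10) for $|\lambda|\le1$. We obtain $\|p\|_{(M)}\lesssim A_M+A'_M$.

**The operators $\mathrm{Op}(a)$ and $T_p$ coincide.** We have $\pi_\lambda(w^{-1})\pi_\lambda(f)=\pi_\lambda(f_w)$. The Weyl quantization of $e^{i(u\cdot\xi+u'\cdot\eta)}$ is $h\mapsto e^{iu\cdot(\xi+u'/2)}h(\xi+u')$. So $\pi_\lambda(x,y,t)$ has Weyl symbol
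$$\exp i\big(\lambda t+2\operatorname{sgn}(\lambda)\sqrt{|\lambda|}\,y\cdot\xi-2\sqrt{|\lambda|}\,x\cdot\eta\big).$$
Consequently $\pi_\lambda(f_w)$ has Weyl symbol
$$b(\xi,\eta)=\widehat{f_w}\big(2\sqrt{|\lambda|}\,\eta,\ -2\operatorname{sgn}(\lambda)\sqrt{|\lambda|}\,\xi,\ -\lambda\big).$$
We use the classical trace formula [Fo2, Ch. 2]
$$\operatorname{tr}\big(\mathrm{op}^W(b)\,\mathrm{op}^W(a)\big)=(2\pi)^{-d}\int ab\,d\xi\,d\eta,$$
valid when $b\in\mathcal S$ and all derivatives of $a$ have a fixed polynomial order of growth. Insert it in (11) and take the arguments of $\widehat{f_w}$ as new variables. Then $a$ becomes $p$, and $|\lambda|^dd\xi\,d\eta$ becomes $2^{-2d}d\zeta$. The resulting constant is
$$2^{d-1}\pi^{-d-1}(2\pi)^{-d}2^{-2d}=(2\pi)^{-n}.$$
So (11) is exactly (3).

Theorem 1 now gives
$$\|\mathrm{Op}(a)\|_{H^s\to H^{s-\mu}}\le C\,(A_M+A_M')\qquad\text{for }|s-\mu|<\rho.\qquad∎$$

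**Remark 7 (the term $A_M'$ is necessary).** The inequality displayed in [BFG, Theorem 5] contains only $A_M$. A low-frequency version of Ching's example [C] shows that this is not enough.

Take $0\ne g\in C_c^\infty(\mathbb R^{2d})$, and take $\phi\in C_c^\infty((1/2,2))$ equal to $1$ near $1$. Put
$$a_R(z,t,\lambda,\Theta)=g(z)\sum_{r=1}^Re^{-i4^{-r}t}\,\phi(-4^r\lambda).$$
This symbol vanishes near $\lambda=0$ and belongs to $S_{\mathbb H^d}(0)$. Its terms have disjoint supports in $\lambda$, so each $A_M$ is bounded independently of $R$. The operator is
$$\mathrm{Op}(a_R)=g(z)\sum_{r=1}^Re^{-i4^{-r}t}\,\phi(-i4^r\partial_t).$$

Let $f=g(z)h(t)\sum_{r=1}^Re^{i4^{-r}t}$, where $\|h\|_{L^2}=1$ and $\widehat h\in C_c^\infty$ is supported sufficiently close to $0$. The summands have disjoint $t$-frequencies in $[-1,1]$, so $\|f\|_s\lesssim\sqrt R$ for each $s\ge0$. But $\mathrm{Op}(a_R)f=R\,g^2h$. Hence the norm of $\mathrm{Op}(a_R)$ on $H^s$ is at least $c\sqrt R$.

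## Appendix. The algebra of operators with smooth symbols

Let $S^\mu_\infty=\bigcap_\rho S^\mu_\rho$. Formula (3) also gives a short proof of the algebra property in [BFG, Theorems 3 and 4] for $\rho=\infty$, by the standard Euclidean method of integration by parts [K]. We do not treat asymptotic expansions or finite $\rho$ here. For a fixed finite $\rho$ the class is not closed under adjoints, since the adjoint of $bX_1$ contains the coefficient $X_1\bar b$.

**Theorem 8.** *Let $p\in S^\mu_\infty$ and $q\in S_\infty^{\mu'}$. Then $T_p$ maps $\mathcal S$ continuously into itself. Its formal adjoint has a symbol in $S^\mu_\infty$, and $T_pT_q$ has a symbol in $S_\infty^{\mu+\mu'}$.*

*Proof.* For $w=(z,t)$ we have $\widehat{f_w}(\zeta+\lambda Bz,\lambda)=e^{iw\cdot\theta}\widehat f(\theta)$. Therefore
$$T_pf(w)=(2\pi)^{-n}\int e^{iw\cdot\theta}\,p(w,\zeta+\lambda Bz,\lambda)\,\widehat f(\theta)\,d\theta.$$
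Integration by parts gives $|z^\beta t^kT_pf(w)|\lesssim\langle z\rangle^{|\mu|+k}$ for all $\beta$ and $k$. So $T_pf$ decreases rapidly, and by Lemma 4 so does every $X^\alpha T_pf$. These bounds show that $(p,f)\mapsto T_pf$ is continuous from $S^\mu_\infty\times\mathcal S$ to $\mathcal S$.

Suppose next that $p$ and $q$ have compact support in $\theta$. In the notation of (5), the kernels of $T_p^*$ and $T_pT_q$ at $(w,u)$ are
$$\overline{K_p(wu,u^{-1})}\qquad\text{and}\qquad\int K_p(w,v)K_q(wv,v^{-1}u)\,dv.$$
A kernel $K$ has symbol $\int K(w,u)e^{iu\cdot\theta}du$. Writing now $v=(z,t)$ and $\theta'=(\zeta',\lambda')$, both symbols take the form
$$c(w,\theta)=(2\pi)^{-n}\int\!\Big(\int e^{-iv\cdot\theta'}A\,d\theta'\Big)dv,$$
where, respectively,
$$A=\bar p(wv,\theta+\theta')\qquad\text{or}\qquad A=p(w,\theta+\theta')\,q(wv,\zeta+\lambda Bz,\lambda).$$
Let $\mu''$ be $\mu$ or $\mu+\mu'$ accordingly. We claim that
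$$|X^\alpha\partial_\zeta^\beta\partial_\lambda^kc|\lesssim W:=\Lambda^{\mu''-|\beta|}\langle\lambda\rangle^{-k},$$
with constants depending only on finitely many seminorms of $p$ and $q$.

Differentiate under the integral. Then put $\kappa=\langle\lambda\rangle^{1/2}$ and replace $(z,\zeta')$ by $(z/\kappa,\kappa\zeta')$, which preserves the phase and the measure. The resulting amplitude $\tilde A$ satisfies
$$|\partial_z^{e}\,\partial_{\zeta'}^{e'}\,\partial_t^{h}\,\partial_{\lambda'}^{h'}\tilde A|\lesssim W\,\langle\zeta'\rangle^{M}\langle z\rangle^{M+|e|}\langle\lambda'\rangle^{M+|e'|},\tag{12}$$
with $M$ independent of $e,e',h,h'$. This follows from four observations.

- We have $\Lambda\simeq|\zeta|+\kappa$. So the values of $\Lambda$ and $\langle\lambda\rangle$ at $(\zeta+\kappa\zeta',\lambda+\lambda')$ and at $(\zeta+\lambda Bz/\kappa,\lambda)$ agree with their values at $\theta$ up to factors $C\langle\zeta'\rangle\langle\lambda'\rangle$ and $C\langle z\rangle$, respectively.
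- Applying $X^{(w)}_\nu$ or $\partial_{z_\nu}$ to a function $b(wv)$ gives a linear combination of $(X_\nu b)(wv)$ and $(Bz)_\nu(\partial_tb)(wv)$. This costs at most $C\langle z\rangle$.
- The extra term $Bz\cdot\nabla_\zeta q$ produced by $\partial_\lambda$ contributes, after the substitution, a factor $O(|z|/\kappa^2)=O(|z|/\langle\lambda\rangle)$.
- A derivative $\partial_z$ falling on the frequency argument of $q$ costs $O(|\lambda|/\kappa^2)=O(1)$. A derivative $\partial_{\zeta'}$ costs $\kappa\langle\lambda+\lambda'\rangle^{-1/2}\lesssim\langle\lambda'\rangle$. The derivatives $\partial_t$ and $\partial_{\lambda'}$ cost $O(1)$.

Now integrate by parts, first in $\theta'$ and then in $v$, with the operators
$$\langle z\rangle^{-2N_2}(1-\Delta_{\zeta'})^{N_2},\quad\langle t\rangle^{-2}(1-\partial_{\lambda'}^2),\quad\langle\zeta'\rangle^{-2N_1}(1-\Delta_z)^{N_1},\quad\langle\lambda'\rangle^{-2N_3}(1-\partial_t^2)^{N_3}.$$
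Each of them fixes $e^{-iv\cdot\theta'}$. By (12), the new integrand is bounded by a constant times
$$W\,\langle\zeta'\rangle^{M-2N_1}\,\langle z\rangle^{M+2N_1-2N_2}\,\langle\lambda'\rangle^{M+2N_2-2N_3}\,\langle t\rangle^{-2}.$$
This is integrable if we choose $N_1$, then $N_2$, then $N_3$ large enough. The claim follows.

For general $p$ and $q$, multiply both by $\phi(\Lambda/R)$, where $\phi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. As $R\to\infty$, the truncated symbols stay bounded in their classes and converge in the classes of order one higher. By the claim and the Arzelà–Ascoli theorem, a subsequence of the corresponding symbols $c_R$ converges locally, with all derivatives, to some $c\in S^{\mu''}_\infty$. The continuity proved at the start, together with dominated convergence in (3), identifies $T_c$ with $T_p^*$ or $T_pT_q$. ∎

## References

[BFG] H. Bahouri, C. Fermanian-Kammerer, I. Gallagher, *Phase-space analysis and pseudodifferential calculus on the Heisenberg group*, Astérisque 342 (2012). Statements and numbering are quoted from arXiv:1005.0833.

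[CDR] D. Cardona, J. Delgado, M. Ruzhansky, *$L^p$-bounds for pseudo-differential operators on graded Lie groups*, arXiv:1911.03397.

[C] C.-H. Ching, *Pseudo-differential operators with nonregular symbols*, J. Differential Equations 11 (1972), 436–447.

[CM] R. Coifman, Y. Meyer, *Au delà des opérateurs pseudo-différentiels*, Astérisque 57 (1978).

[FR1] V. Fischer, M. Ruzhansky, *A pseudo-differential calculus on the Heisenberg group*, arXiv:1402.6615.

[FR2] V. Fischer, M. Ruzhansky, *Quantization on Nilpotent Lie Groups*, Progress in Mathematics 314, Birkhäuser, 2016.

[Fo1] G. B. Folland, *Subelliptic estimates and function spaces on nilpotent Lie groups*, Ark. Mat. 13 (1975), 161–207.

[Fo2] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[G] P. Głowacki, *Composition and $L^2$-boundedness of flag kernels*, arXiv:1009.3343.

[K] H. Kumano-go, *Pseudo-Differential Operators*, MIT Press, 1981.

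[NRS] A. Nagel, F. Ricci, E. M. Stein, *Singular integrals with flag kernels and analysis on quadratic CR manifolds*, J. Funct. Anal. 181 (2001), 29–118.

[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[T1] M. E. Taylor, *Noncommutative Microlocal Analysis, Part I*, Mem. Amer. Math. Soc. 52 (1984), no. 313.

[T2] M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991.
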